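# Matching products on perfect Lie algebras and on simple modular Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** An alternating product on a Lie algebra is called matching if both of its mixed Jacobi sums with the Lie bracket vanish. We solve two problems that were recently posed about such products. First, over every field we construct a perfect, centerless Lie algebra with a matching product that is not a Lie bracket. The example is finite-dimensional in positive characteristic. Second, we determine the matching products on all finite-dimensional simple Lie algebras over an algebraically closed field of characteristic $p>3$. Products other than multiples of the bracket exist precisely on $\mathfrak{sl}_2$, on the Zassenhaus algebras, and on the two families of deformed Hamiltonian algebras in two variables. All of them are Lie brackets. We also show that, over an algebraically closed field of characteristic zero, a finite-dimensional perfect, centerless Lie algebra with no quotient $\mathfrak{sl}_2$ carries only the matching products that come from its centroid.

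## 1. Introduction and background

Pairs of compatible Poisson brackets have been a basic source of integrable systems since the work of Magri [9]. For linear Poisson brackets, compatibility is a condition on two Lie brackets on one vector space. Such pairs produce commuting families of functions [2] and integrable field equations [6], and their classification is an active subject [10].

Let $L$ be a Lie algebra over a field $K$, and let $*$ be an alternating bilinear product on $L$. Polarizing the Jacobi identity gives the compatibility condition
$$\sum_{\rm cyc}\big([a,b]*c+[a*b,c]\big)=0,$$
where the sum runs over the cyclic permutations of $a,b,c$. We call $*$ a *matching product* if the two halves vanish separately:
$$\sum_{\rm cyc}[a,b]*c=0,\qquad \sum_{\rm cyc}[a*b,c]=0. \tag{1.1}$$
The Jacobi identity for $*$ is not assumed, so the matching products form a vector space $\mathcal M(L)$. Strengthened compatibility conditions of this kind are studied for Lie algebras in [1], and for associative algebras in [7], among other places.

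If a matching product has the form $a*b=N[a,b]$ with $N\in\operatorname{End}L$, then it is a Lie bracket: apply $N$ to the second equation in (1.1). Every element $N$ of the centroid, that is, every endomorphism of the adjoint module, gives a matching product. A more interesting example is the Witt algebra, where $N$ can be multiplication by a function [1].

The paper [1] poses the following two problems.

> **Problem 8.1 of [1].** Is every matching product on a perfect, centerless Lie algebra a Lie bracket?
>
> **Problem 8.3 of [1].** Describe the matching products on the finite-dimensional simple Lie algebras in characteristic $p>0$.

According to [1], the first question has a positive answer in several cases: when $H^2(L,K)=0$, for certain semidirect products, for the Witt algebra, and in characteristic zero when $\dim L\le10$. It is also shown there that neither hypothesis on $L$ can be dropped.

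We treat both problems by letting the product take values in a module. The solutions of (1.1) then form a module themselves. If the algebra has enough independent weights, this module is trivial. The simple modular algebras left over by this argument, apart from $\mathfrak{sl}_2$, consist of vector fields in one or two variables. For them we enlarge the target to an infinite divided power algebra, in which one can integrate. This reduces the problem to translation invariant solutions, which can be found by hand.

Section 2 develops the module setting and the weight argument. Section 3 contains the counterexample, and Section 4 deals with simple algebras. Section 5 lists the cases that remain open. Two elementary computations are placed in Appendix A.

The principal new results are Theorem 3.1, which answers Problem 8.1 negatively over every field, and Theorem 4.2, which solves Problem 8.3 over algebraically closed fields of characteristic $p>3$. The main steps towards the latter are Propositions 4.3 and 4.4. Corollary 2.3 answers Problem 8.1 positively for a large class of algebras in characteristic zero.

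**Remark 1.1.** The word "matching" is used for a different identity in [13]. Here it always means (1.1), and this is the sense in which we read the two problems.

Several of our tools have precedents. The weight argument is in the spirit of the treatment of quasiderivations by Leger and Luks [8]. Its last step, from invariant products to the centroid, is known from the theory of biderivations [3]. Multiplication operators on vector fields in one variable appear as $\frac12$-derivations in Filippov's work [5]. A comparable linear problem, that of commutative 2-cocycles, was treated with the classification of simple modular Lie algebras in [4]. We claim no novelty for $\mathfrak{sl}_2$ or for simple algebras of characteristic zero.

## 2. Matching maps with values in a module

Let $\mathfrak g$ be a Lie algebra and $M$ a $\mathfrak g$-module. We denote by $\mathcal M(\mathfrak g,M)$ the space of alternating bilinear maps $\beta:\mathfrak g\times\mathfrak g\to M$ with
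$$\sum_{\rm cyc}\beta([a,b],c)=0,\qquad \sum_{\rm cyc}a\cdot\beta(b,c)=0. \tag{2.1}$$
Thus $\mathcal M(L)=\mathcal M(L,L)$. Both conditions are equivariant for the action
$$(d\cdot\beta)(a,b)=d\cdot\beta(a,b)-\beta([d,a],b)-\beta(a,[d,b]),$$
so $\mathcal M(\mathfrak g,M)$ is a $\mathfrak g$-module. The two conditions can be rewritten as
$$\beta(d,[a,b])=\beta([d,a],b)+\beta(a,[d,b]), \tag{2.2}$$
$$d\cdot\beta(a,b)=a\cdot\beta(d,b)-b\cdot\beta(d,a). \tag{2.3}$$

**Lemma 2.1.** *Let $\beta\in\mathcal M(\mathfrak g,M)$ satisfy $d\cdot\beta=0$, and put $D_d=\beta(d,\cdot)$. Then*
$$d\cdot\beta(a,b)=D_d[a,b]=a\cdot D_db-b\cdot D_da. \tag{2.4}$$
*Moreover, $D_d$ commutes with the action of $s\in\mathfrak g$ in each of the following cases:*

*(i) $D_ds=0$;*

*(ii) $s\cdot\beta=0$ and $[s,d]=0$.*

*Proof.* The first equality follows from $d\cdot\beta=0$ and (2.2), and the second then follows from (2.3). For (i), put $a=s$ in (2.4). For (ii), evaluate $s\cdot\beta=0$ on $(d,b)$. ∎

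Suppose now that a nonzero abelian subalgebra $\mathfrak t\subset\mathfrak g$ acts diagonalizably, with weight spaces $\mathfrak g_\mu$. For $0\ne\lambda\in\mathfrak t^*$ put
$$\mathfrak m_\lambda=\bigoplus_{\mu\notin K\lambda}\mathfrak g_\mu,\qquad I_\lambda=\mathfrak m_\lambda+[\mathfrak m_\lambda,\mathfrak m_\lambda].$$
The weight spaces with weights in $K\lambda$ preserve $\mathfrak m_\lambda$, and hence $I_\lambda$. It follows also that $[\mathfrak m_\lambda,\mathfrak g]\subset I_\lambda$. Therefore $I_\lambda$ is an ideal.

**Theorem 2.2.** *Let $\mathfrak g$ and $M$ be finite-dimensional, with $M^{\mathfrak g}=0$, and let $\mathfrak t$ act diagonalizably on both. If $I_\lambda=\mathfrak g$ for all $\lambda\neq0$, then*
$$\mathcal M(\mathfrak g,M)=\{\,N\circ[\ ,\ ]\mid N\in\operatorname{Hom}_{\mathfrak g}(\mathfrak g,M)\,\}.$$

*Proof.* The module $\mathcal M(\mathfrak g,M)$ is a sum of weight spaces. We first show that an element $\beta$ of weight $\lambda\ne0$ vanishes. For $h\in\mathfrak t$, $a\in\mathfrak g_\mu$ and $b\in\mathfrak g_\nu$, equations (2.2) and (2.3) read
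$$(\mu+\nu)(h)\,\beta(a,b)=\beta(h,[a,b]), \tag{2.5}$$
$$(\mu+\nu+\lambda)(h)\,\beta(a,b)=a\cdot\beta(h,b)-b\cdot\beta(h,a). \tag{2.6}$$
Since $\mathfrak g=I_\lambda$, the space $\mathfrak g_0$ is spanned by brackets of vectors of opposite weights. So (2.5) gives $\beta(\mathfrak t,\mathfrak g_0)=0$.

Apply (2.5) and (2.6) to the pair $(h',a)$ with $h'\in\mathfrak t$. Since $\beta(h,h')=0$, the first equation and the difference of the two give
$$\mu(h)\beta(h',a)=\mu(h')\beta(h,a),\qquad \lambda(h)\beta(h',a)=\lambda(h')\beta(h,a).$$
If $\mu\notin K\lambda$, choose $h'$ with $\mu(h')=1$ and $\lambda(h')=0$. The second equation gives $\beta(h',a)=0$, and then the first gives $\beta(h,a)=0$. Hence $\beta(\mathfrak t,\mathfrak m_\lambda)=0$.

Next let $\mu,\nu\notin K\lambda$ and $\mu+\nu\ne-\lambda$. Then $\beta(a,b)=0$ by (2.6), so $\beta(h,[a,b])=0$ by (2.5). As $\mathfrak g=I_\lambda$, we obtain $\beta(\mathfrak t,\mathfrak g_\rho)=0$ for every $\rho\ne-\lambda$.

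Finally let $\mu=-\lambda$ and $\nu\notin K\lambda$. The right side of (2.5) vanishes and $\mu+\nu\neq0$, so $\beta(a,b)=0$. Now (2.6) gives $b\cdot\beta(h,a)=0$. These elements $b$ generate $\mathfrak g$, so $\beta(h,a)\in M^{\mathfrak g}=0$. We have proved that $\beta(\mathfrak t,\mathfrak g)=0$. Subtracting (2.5) from (2.6) yields $\beta=0$.

The annihilator of $\mathcal M(\mathfrak g,M)$ is therefore an ideal containing $\mathfrak t$. It contains $[\mathfrak t,\mathfrak g]\supset\mathfrak m_\lambda$, so it equals $\mathfrak g$. By (2.4), every $\beta\in\mathcal M(\mathfrak g,M)$ satisfies $d\cdot\beta(a,b)=\beta(d,[a,b])$ for all $d$. In particular,
$$\sum_i[a_i,b_i]=0\quad\Longrightarrow\quad\sum_i\beta(a_i,b_i)\in M^{\mathfrak g}=0.$$
The algebra $\mathfrak g=I_\lambda$ is perfect, so $N[a,b]=\beta(a,b)$ defines a linear map $N:\mathfrak g\to M$. It satisfies $d\cdot Nw=\beta(d,w)=N[d,w]$. Conversely, every such homomorphism gives a solution of (2.1), by the Jacobi identity. ∎

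**Corollary 2.3.** *Let $L$ be a finite-dimensional perfect, centerless Lie algebra over an algebraically closed field of characteristic zero. Assume that $L$ has no quotient isomorphic to $\mathfrak{sl}_2$. Then every matching product on $L$ is of the form $N[a,b]$ with $N$ in the centroid. In particular, it is a Lie bracket.*

*Proof.* We may assume $L\neq0$. Let $\mathfrak t$ be a Cartan subalgebra of a Levi subalgebra. If $I_\lambda\ne L$, the perfect algebra $L/I_\lambda$ has a simple quotient. The image of $\mathfrak t$ is a Cartan subalgebra of that quotient, and all its roots are proportional to $\lambda$. So the quotient is $\mathfrak{sl}_2$, which is excluded. Now apply Theorem 2.2 with $M=L$. ∎

## 3. A matching product that is not a Lie bracket

Let $\widehat O_1$ be the divided power algebra with basis $x^{(i)}$, $i\ge0$, and with
$$x^{(i)}x^{(j)}=\binom{i+j}{i}x^{(i+j)},\qquad (x^{(i)})'=x^{(i-1)}.$$
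We write $x=x^{(1)}$, $1=x^{(0)}$ and $x^{(-1)}=0$. In characteristic zero, $\widehat O_1=K[x]$. In characteristic $p$, the elements $x^{(i)}$ with $i<p^n$ span a subalgebra $O(1;n)$.

The formula $[a,b]=ab'-a'b$ is a Lie bracket on $\widehat O_1$. The elements $e_{-1}=1$, $e_0=x$ and $e_1=x^{(2)}$ satisfy
$$[e_{-1},e_0]=e_{-1},\qquad [e_{-1},e_1]=e_0,\qquad [e_0,e_1]=e_1. \tag{3.1}$$
Their span $\mathfrak s$ is perfect and centerless in every characteristic.

In this section let $O=K[x]$ in characteristic zero, $O=O(1;1)$ in odd characteristic, and $O=O(1;2)$ in characteristic two. Define two $\mathfrak s$-modules by
$$V=O/K,\quad \xi\cdot\bar\varphi=\overline{\xi\varphi'};\qquad\qquad U=O,\quad \xi\cdot u=\nabla(\xi u),$$
where $\nabla u=u'+u$. The second formula is an action because $\xi\nabla(\eta u)-\eta\nabla(\xi u)=[\xi,\eta]u$. Put
$$L=\mathfrak s\ltimes(V\oplus U),$$
with $V\oplus U$ abelian. Define an alternating product on $L$ by
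$$e_0*e_1=\bar x\in V,\qquad\qquad \xi*\bar\varphi=\xi\varphi'\in U\quad(\xi\in\mathfrak s,\ \bar\varphi\in V), \tag{3.2}$$
together with $e_{-1}*\mathfrak s=0$, $V*V=0$ and $U*L=0$.

**Theorem 3.1.** *Over every field, the algebra $L$ is perfect and centerless, and (3.2) is a matching product that violates the Jacobi identity. The dimension of $L$ is $2p+2$ in odd characteristic $p$, is $10$ in characteristic two, and is countably infinite in characteristic zero.*

*Proof.* The element $e_{-1}$ acts on $U$ by $\nabla$, which is invertible because differentiation is locally nilpotent. Hence $\mathfrak s\cdot U=U$ and $U^{\mathfrak s}=0$.

The space $e_{-1}\cdot V$ contains every basis monomial, except the highest one if $O$ is finite-dimensional. On that monomial $e_0$ acts by $-1$. Hence $\mathfrak s\cdot V=V$. The kernel of $e_{-1}$ on $V$ is $K\bar x$, and $e_0\cdot\bar x=\bar x$. Hence $V^{\mathfrak s}=0$. It follows that $L$ is perfect and centerless.

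We now check (1.1). If an argument lies in $U$, or if two arguments lie in $V$, then all terms vanish. Two cases remain.

On the triple $(e_{-1},e_0,e_1)$, the first sum is $e_{-1}*e_1+e_1*e_{-1}-e_0*e_0=0$. The second sum is $[\bar x,e_{-1}]=-\bar1$, which is zero in $V$.

On a triple $(\xi,\eta,\bar\varphi)$, the first sum is
$$(\xi\eta'-\xi'\eta)\varphi'-\xi(\eta\varphi')'+\eta(\xi\varphi')'=0.$$
The second sum is $-\nabla(\xi\eta\varphi')+\nabla(\eta\xi\varphi')=0$.

So $*$ is matching. However,
$$e_{-1}*(e_0*e_1)+e_0*(e_1*e_{-1})+e_1*(e_{-1}*e_0)=e_{-1}*\bar x=1\in U,$$
and this element is nonzero. ∎

**Remark 3.2.** Each of the two rules in (3.2), taken alone, defines a matching product that is a Lie bracket. Thus two Lie brackets that both match the bracket of a perfect, centerless Lie algebra need not be compatible with each other.

## 4. Simple Lie algebras in characteristic $p>3$

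Throughout this section, $K$ is algebraically closed of characteristic $p>3$.

### 4.1 The exceptional algebras and the classification theorem

Let $\widehat O_2=\widehat O_1\otimes\widehat O_1$, with variables $x,y$. For $\underline n=(n_1,n_2)$ put
$$O(2;\underline n)=O(1;n_1)\otimes O(1;n_2).$$
Denote its highest monomial by $\tau=x^{(p^{n_1}-1)}y^{(p^{n_2}-1)}$, and the span of all its other monomials by $O'$. We use brackets of the form
$$[a,b]=g\,(\nabla_1a\,\nabla_2b-\nabla_2a\,\nabla_1b). \tag{4.1}$$
The following choices give well-known simple Lie algebras [12].

| Algebra | Space | $g$ | $\nabla_1$ | $\nabla_2$ |
|---|---|---|---|---|
| $W(1;n)$ (Zassenhaus) | $O(1;n)$ | $1$ | $\mathrm{id}$ | $\partial_x$ |
| $H(2;\underline n)^{(2)}$ | $O'/K$ | $1$ | $\partial_x$ | $\partial_y$ |
| $H(2;\underline n;\Phi(\tau))^{(1)}$ | $O(2;\underline n)/K$ | $1-\tau$ | $\partial_x$ | $\partial_y$ |
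| $H(2;\underline n;\Phi(1))$ | $O(2;\underline n)$ | $1$ | $\partial_x+x^{(p^{n_1}-1)}$ | $\partial_y$ |

We call the algebras in the last two rows the *deformed Hamiltonian algebras*. We need the following published facts. The first is the classification theorem of Block, Wilson, Strade and Premet [11]. For the other two see [12, Sections 4.2, 6.1 and 6.3].

**(F1)** Every finite-dimensional simple Lie algebra over $K$ is of classical, Cartan or Melikian type.

**(F2)** A simple algebra $L$ of Cartan type has a finite filtration whose associated graded algebra $G$ satisfies $\mathfrak g\subset G\subset W(m;\underline n)$. Here $W(m;\underline n)$ is the algebra of vector fields with divided power coefficients in $m$ variables. The subalgebra $\mathfrak g$ is an ideal of $G$ with zero centralizer in $G$. It is one of the simple algebras
$$W(m;\underline n),\quad S(m;\underline n)^{(1)}\ (m\ge3),\quad H(m;\underline n)^{(2)}\ (m\text{ even}),\quad K(m;\underline n)^{(1)}\ (m\ge3\text{ odd}).$$

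**(F3)** If $m=1$, then $L\cong W(1;n)$. The algebras with $\mathfrak g=H(2;\underline n)^{(2)}$ are, up to isomorphism and renumbering of the variables, those in the last three rows of the table. They consist of vector fields preserving an area form $J\,dx\wedge dy$ with $J(0)=1$, so their $G$ consists of divergence-free vector fields.

The next lemma is an algebraic version of the familiar fact that every multiple of a Poisson tensor on a surface by a function is Poisson.

**Lemma 4.1.** *Let $A$ be a commutative associative algebra, and let $\nabla_i=\delta_i+c_i$ with $\delta_i\in\operatorname{Der}A$ and $c_i\in A$. Suppose that (4.1) is a Lie bracket on $A$. Then, for every $f\in A$,*
$$\beta_f(a,b)=f\,[a,b]$$
*is a matching product and a Lie bracket.*

*Proof.* The first sum in (2.1) is $f$ times the Jacobi sum. For the second we use
$$[c,fw]=f[c,w]+g\,(\nabla_1c\,\delta_2f-\nabla_2c\,\delta_1f)\,w.$$
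Put $w=[a,b]$ and sum cyclically. The first term drops out by the Jacobi identity. The rest vanishes because $\sum_{\rm cyc}[a,b]\nabla_ic$ is $g$ times a determinant with two equal rows. Since $\beta_f$ has the form $N[a,b]$, it is a Lie bracket. ∎

When the constants are central, $\beta_f$ descends to $A/K$.

**Theorem 4.2.** *Let $L$ be a finite-dimensional simple Lie algebra over an algebraically closed field of characteristic $p>3$.*

*(a) If $L=\mathfrak{sl}_2$, the matching products are the products $N[a,b]$ with $N$ self-adjoint for the Killing form. Thus $\dim\mathcal M(L)=6$.*

*(b) If $L=W(1;n)$, then $f\mapsto\beta_f$ is a linear isomorphism $O(1;n)\to\mathcal M(L)$. Thus $\dim\mathcal M(L)=p^n$.*

*(c) If $L$ is a deformed Hamiltonian algebra, then $f\mapsto\beta_f$ is a linear isomorphism $O(2;\underline n)\to\mathcal M(L)$. Thus $\dim\mathcal M(L)=p^{n_1+n_2}$.*

*(d) On every other $L$, including $H(2;\underline n)^{(2)}$, the matching products are the scalar multiples of the bracket.*

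*In all cases, every matching product is a Lie bracket.*

We prepare the proof by solving (2.1) in one and in two variables, with enlarged targets.

### 4.2 One variable

**Proposition 4.3.** *Let $\mathfrak g=W(1;n)$ act on $M=\widehat O_1$ by the bracket $ab'-a'b$. Then $\mathcal M(\mathfrak g,M)=\{\beta_f\mid f\in\widehat O_1\}$.*

*Proof.* The maps $\beta_f$ are solutions by Lemma 4.1, and $e_{-1}\cdot\beta_f=\beta_{f'}$. The element $e_{-1}$ acts locally nilpotently on $\mathcal M(\mathfrak g,M)$. If there were further solutions, one of them, say $\beta$, would therefore satisfy $e_{-1}\cdot\beta=\beta_u$ for some $u\in\widehat O_1$. Subtracting $\beta_f$ with $f'=u$, we could arrange that $e_{-1}\cdot\beta=0$. So it suffices to prove that every solution annihilated by $e_{-1}$ is a scalar multiple of the bracket.

Let $X,H,Y$ denote the actions of $e_{-1},e_0,e_1$ on $\mathfrak g$ and on $M$. By (3.1),
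$$XH=(H+1)X,\qquad XY=YX+H,\qquad HY=Y(H+1).$$
Direct calculation gives $XYb=x^{(2)}b''-b$ and $(H^2+H)b=2x^{(2)}b''$. Hence
$$2XY-H^2-H=-2. \tag{4.2}$$

Put $D=\beta(e_{-1},\cdot)$. By Lemma 2.1(ii), $D$ commutes with $X$, so $De_0$ is a constant. After subtracting a multiple of the bracket we have $De_0=0$. Then $D$ commutes with $H$, by Lemma 2.1(i). Moreover $XDe_1=De_0=0$, so $De_1$ is a constant. But $H$ has eigenvalue $1$ on $e_1$ and eigenvalue $-1$ on constants. Hence $De_1=0$, and $D$ commutes with $Y$.

Put $E=\beta(e_0,\cdot)$ and $F=\beta(e_1,\cdot)$. Equation (2.4) gives
$$XE=DH,\qquad XF=DY.$$
In particular $XEe_1=De_1=0$, so $\kappa=\beta(e_0,e_1)$ is a constant. The second equation of (2.1), evaluated on $(e_0,e_1,b)$, now says
$$HF-YE-\kappa X=0.$$
Multiplying on the left by $X$ gives $2DY-HE-\kappa X^2=0$. Multiplying once more gives
$$D(2XY-H^2-H)=\kappa X^3.$$
By (4.2), $-2D=\kappa X^3$. The commutator with $H$ gives $3\kappa X^3=0$. Since $p>3$ and $X^3x^{(3)}=1$, we obtain $\kappa=0$ and $D=0$.

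By (2.4), all values of $\beta$ are now constants. The second equation of (2.1) becomes $\sum_{\rm cyc}\beta(a,b)c'=0$. If $\beta(a,b)\ne0$, this puts every $c'$ in the span of $a'$ and $b'$. That is impossible, because the derivatives span a space of dimension $p^n-1\ge4$. Hence $\beta=0$. ∎

### 4.3 Two variables

Write $\{a,b\}=a_xb_y-a_yb_x$. Let $\mathfrak g=H(2;\underline n)^{(2)}=O'/K$ act by this bracket on $M=\widehat O_2/K$. Put
$$T=\operatorname{span}(x,y),\qquad Q=\operatorname{span}(x^{(2)},xy,y^{(2)}).$$
The subalgebra $T\subset\mathfrak g$ is abelian, and $x,y$ act as $\partial_y,-\partial_x$. The subalgebra $Q$ acts on $T$ as $\mathfrak{sl}(T)$. For $w\in M$ we have
$$T\cdot w=0\iff w\in T,\qquad\qquad T\cdot w\subset T\iff w\in T\oplus Q. \tag{4.3}$$

**Proposition 4.4.** *The map $f\mapsto\beta_f=f\{\ ,\ \}$ is a linear isomorphism $\widehat O_2\to\mathcal M(\mathfrak g,M)$.*

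*Proof.* The maps $\beta_f$ are solutions by Lemma 4.1. If $\beta_f=0$, evaluation on $(x,y)$ and on $(x^{(2)},y)$ shows that $f$ and $fx$ are constants. Hence $f=0$. We also have $d\cdot\beta_f=\beta_{\{d,f\}}$.

The elements $x,y$ act on $\mathcal M(\mathfrak g,M)$ by commuting, locally nilpotent operators. If the map were not onto, some solution $\beta$ outside its image would satisfy $x\cdot\beta=\beta_u$ and $y\cdot\beta=\beta_v$. Commutativity gives $u_x=-v_y$. Since the partial derivatives merely shift the monomial basis, there is $f\in\widehat O_2$ with $f_y=u$ and $f_x=-v$. Then $\beta-\beta_f$ is $T$-invariant.

It thus suffices to prove that a $T$-invariant solution $\beta$ is a scalar multiple of the bracket. By Lemma 2.1, the maps $D_t=\beta(t,\cdot)$ with $t\in T$ are derivations that commute with $T$.

*Step 1: $D_t(T)=0$.* The element $\ell=\beta(x,y)$ is $T$-invariant, so it is linear by (4.3). The element $w=D_x(y^{(2)})$ satisfies $w_x\equiv0$ and $w_y\equiv\ell$ modulo constants. Equality of mixed derivatives gives $\ell_x=0$. Similarly, $w=D_x(xy)$ satisfies $w_x\equiv\ell$ and $w_y\equiv0$, so $\ell_y=0$. Hence $\ell=0$.

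*Step 2: we may assume $D_t(Q)=0$.* Step 1 and (4.3) give $D_t(Q)\subset T$. By Lemma A.1 there is $A\in\operatorname{End}T$ with $D_ts=\{At,s\}$ for all $s\in Q$. For $s,s'\in Q$, equation (2.4) gives
$$t\cdot\beta(s,s')=\{At,\{s,s'\}\}.$$
By (4.3), $\beta(s,s')\in T\oplus Q$. Its $Q$-component acts on $T$ as $\operatorname{ad}\{s,s'\}\circ A$, so this operator is traceless. The operators $\operatorname{ad}\{s,s'\}$ span $\mathfrak{sl}(T)$, so $A$ is a scalar $\kappa$. We replace $\beta$ by $\beta-\beta_\kappa$.

*Step 3: $\beta$ takes its values in $T\oplus Q$.* Let $\rho$ denote the action on $M$. Since $\rho(x)$ and $\rho(y)$ commute and $\mathfrak g$ is perfect, (2.4) implies
$$\rho(x)D_y=\rho(y)D_x. \tag{4.4}$$
By Step 2 and Lemma 2.1(i), each $D_t$ commutes with $Q$. The commutator of (4.4) with $s\in Q$ is therefore
$$\rho(\{s,x\})D_y=\rho(\{s,y\})D_x.$$
The choices $s=x^{(2)},\,y^{(2)},\,xy$ give, respectively,
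$$\rho(x)D_x=0,\qquad\rho(y)D_y=0,\qquad-\rho(x)D_y=\rho(y)D_x.$$
Together with (4.4), these show that $\rho(t')D_t=0$ for all $t,t'\in T$. So each $D_t$ takes values in $T$. The claim follows from (2.4) and (4.3).

*Step 4: $\beta=0$.* The equations (2.1) are homogeneous for the grading by the degrees in $x$ and $y$. So the bihomogeneous components of $\beta$ are again solutions with values in $T\oplus Q$, and we may assume that $\beta$ is bihomogeneous.

Suppose that $\beta(a,b)\ne0$ for two monomials $a,b$. Then $\beta(a,b)$ is a nonzero multiple of a monomial $m\in T\oplus Q$. By (2.3),
$$\{m,\mathfrak g\}\subset\{a,T\oplus Q\}+\{b,T\oplus Q\}.$$
The right side has dimension at most $10$. The left side has dimension at least $16$, by Lemma A.2. This is a contradiction. ∎

### 4.4 Proof of Theorem 4.2

The following bound carries the preceding results over to filtered algebras.

**Lemma 4.5.** *In the situation of (F2), $\dim\mathcal M(L)\le\dim\mathcal M(\mathfrak g,G)$.*

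*Proof.* Let $L_{(i)}$ be the descending filtration of $L$. Filter $\mathcal M(L)$ by the subspaces
$$\mathcal M_{(k)}=\{\beta\in\mathcal M(L)\mid\beta(L_{(i)},L_{(j)})\subset L_{(i+j+k)}\text{ for all }i,j\}.$$
Taking leading terms in (1.1) embeds $\mathcal M_{(k)}/\mathcal M_{(k+1)}$ into the degree $k$ part of $\mathcal M(G)$. Hence $\dim\mathcal M(L)\le\dim\mathcal M(G)$.

It remains to show that the restriction map $\mathcal M(G)\to\mathcal M(\mathfrak g,G)$ is injective. Let $\beta(\mathfrak g,\mathfrak g)=0$. Since $\mathfrak g$ is a perfect ideal, (2.2) with $d\in G$ and $a,b\in\mathfrak g$ gives $\beta(G,\mathfrak g)=0$. Then (2.3) with $d\in\mathfrak g$ and $a,b\in G$ shows that $\beta(G,G)$ centralizes $\mathfrak g$. Hence $\beta=0$. ∎

*Proof of Theorem 4.2.* We go through the cases in (F1)–(F3).

*The algebra $\mathfrak{sl}_2$.* The bracket identifies $\Lambda^2L$ with $L$. So every alternating product has the form $N[a,b]$, and it satisfies the first equation of (1.1). Choose a basis with $[v_1,v_2]=v_3$ and cyclically. In this basis the Killing form is a nonzero multiple of the identity matrix. The second equation of (1.1) is $\sum_i[Nv_i,v_i]=0$, which says that the matrix of $N$ is symmetric. This proves (a).

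*The Zassenhaus algebras.* By Proposition 4.3, every matching product is some $\beta_f$. Since $\beta_f(1,x)=f$, the function $f$ is unique and lies in $O(1;n)$. With Lemma 4.1 this proves (b).

*The algebra $H(2;\underline n)^{(2)}$.* By Proposition 4.4, every matching product is some $\beta_f$ with $f\in\widehat O_2$. The brackets $\{O',O'\}$ span $O'$, because $O'/K$ is perfect and $\{x,y\}=1$. Hence $fO'\subset O'$, and in particular $f\in O'$.

Suppose that a nonconstant monomial $x^{(i)}y^{(j)}$ occurs in $f$ with coefficient $\gamma\ne0$. The complementary monomial $x^{(p^{n_1}-1-i)}y^{(p^{n_2}-1-j)}$ lies in $O'$. Its product with $f$ contains $\tau$ with coefficient $(-1)^{i+j}\gamma$, which contradicts $fO'\subset O'$. So $f$ is constant.

*The deformed Hamiltonian algebras.* Write $O=O(2;\underline n)$. Lemma 4.1 gives a linear map $O\to\mathcal M(L)$, which we claim is injective. In the case $\Phi(1)$, this holds because the brackets span $L=O$, which contains $1$. In the case $\Phi(\tau)$, evaluating $\beta_f=0$ on $(x,y)$ and on $(x^{(2)},y)$ shows that $fg$ and $fgx$ are constants. Hence $fg=0$, and so $f=0$. Thus $\dim\mathcal M(L)\ge\dim O$.

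A divergence-free vector field with coefficients in $O$ equals $u_x\partial_y-u_y\partial_x$ for a unique $u\in\widehat O_2/K$. By (F3), we may therefore regard $G$ as a $\mathfrak g$-submodule of
$$\{u\in\widehat O_2/K\mid u_x,u_y\in O\}.$$
By Proposition 4.4, every element of $\mathcal M(\mathfrak g,G)$ is some $\beta_f$. Its values include $f$ and $fx$. So $f_x$ and $(fx)_x=f+xf_x$ lie in $O$, and hence $f\in O$. Lemma 4.5 now gives $\dim\mathcal M(L)\le\dim O$. This proves (c).

*All remaining algebras.* If $L$ is classical or Melikian, put $\mathfrak g=G=L$. Otherwise take $\mathfrak g$ and $G$ from (F2). In each case $\mathfrak g$ contains an abelian subalgebra $\mathfrak t$ of dimension at least two that acts diagonalizably on $G$. For a classical algebra other than $\mathfrak{sl}_2$, take the standard Cartan subalgebra. For the other algebras, take the span of the following standard elements [12, Sections 4.2 and 4.3]:

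- $x_1\partial_1$ and $x_2\partial_2$, for $W(m;\underline n)$ with $m\ge2$ and for the Melikian algebras;
- $x_1\partial_1-x_2\partial_2$ and $x_2\partial_2-x_3\partial_3$, for $S(m;\underline n)^{(1)}$;
- $x_i\partial_i-x_{i+r}\partial_{i+r}$ with $i=1,2$, for $H(2r;\underline n)^{(2)}$ with $r\ge2$;
- $x_1\partial_1-x_{1+r}\partial_{1+r}$ and $\sum_{i\le2r}x_i\partial_i+2x_{2r+1}\partial_{2r+1}$, for $K(2r+1;\underline n)^{(1)}$.

Since $\mathfrak g$ has zero center, its weights span $\mathfrak t^*$. So every ideal $I_\lambda$ is nonzero, and equals $\mathfrak g$ by simplicity. Theorem 2.2 identifies $\mathcal M(\mathfrak g,G)$ with $\operatorname{Hom}_{\mathfrak g}(\mathfrak g,G)$.

The image of such a homomorphism lies in $[\mathfrak g,G]\subset\mathfrak g$, because $\mathfrak g$ is perfect. By Schur's lemma the homomorphism is a scalar. Hence $\dim\mathcal M(\mathfrak g,G)=1$. Using Lemma 4.5 in the Cartan type case, we get $\dim\mathcal M(L)=1$. This completes the proof of (d).

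The products in (a) and (d) have the form $N[a,b]$, and those in (b) and (c) are covered by Lemma 4.1. So all of them are Lie brackets. ∎

**Corollary 4.6.** *Let $L$ be a finite-dimensional central simple Lie algebra over any field of characteristic $p>3$. Then the matching products on $L$ are pairwise compatible Lie brackets. They are all proportional to the given bracket unless $L$ is a form of one of the algebras in Theorem 4.2(a)–(c).*

*Proof.* The equations (1.1) are linear, so $\mathcal M(L)\otimes\overline K=\mathcal M(L\otimes\overline K)$. The algebra $L\otimes\overline K$ is simple, and Theorem 4.2 applies to it. Compatibility holds because $\mathcal M(L)$ is a vector space consisting of Lie brackets. ∎

## 5. Conclusion

The matching identities do not imply the Jacobi identity on perfect, centerless Lie algebras, whatever the ground field. They do imply it on finite-dimensional central simple Lie algebras in characteristic $p>3$. Over an algebraically closed field, and apart from $\mathfrak{sl}_2$, every matching product on such an algebra is the bracket multiplied by a scalar or by a function of one or two variables.

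Two cases are not settled here. Our counterexample is infinite-dimensional in characteristic zero, and we do not know whether a finite-dimensional one exists in that characteristic. By Corollary 2.3 and [1], over an algebraically closed field it would need to have a quotient $\mathfrak{sl}_2$ and dimension at least $11$. Also, Theorem 4.2 does not cover characteristics $2$ and $3$, where the classification (F1) is unavailable, although Theorem 2.2 remains valid there.

## Appendix A. Two facts used in Section 4.3

We keep the notation of Section 4.3.

**Lemma A.1.** *Every derivation $D:Q\to T$ has the form $Ds=\{v,s\}$ for a unique $v\in T$.*

*Proof.* The element $h=xy$ has eigenvalues $0,\pm2$ on $Q$ and $\pm1$ on $T$. Its eigenvalues on $\operatorname{Hom}(Q,T)$ are $\pm1,\pm3$. As $p>3$, it acts invertibly on the submodule of derivations. So $D=h\cdot\widetilde D$ for some derivation $\widetilde D$, and
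$$Ds=h\cdot\widetilde Ds-\widetilde D\{h,s\}=s\cdot\widetilde Dh.$$
Take $v=-\widetilde Dh$. It is unique because $T^Q=0$. ∎

**Lemma A.2.** *For each monomial $m\in\{x,\,y,\,x^{(2)},\,xy,\,y^{(2)}\}$, the subspace $\{m,\mathfrak g\}\subset M$ has dimension at least $16$.*

*Proof.* Since $p\ge5$, the monomials $c_{ij}=x^{(i)}y^{(j)}$ with $0\le i,j\le4$ and $(i,j)\ne(0,0),(4,4)$ are linearly independent elements of $\mathfrak g$. We have
$$\{x,c_{ij}\}=c_{i,j-1},\qquad \{x^{(2)},c_{ij}\}=(i+1)\,c_{i+1,j-1},\qquad \{xy,c_{ij}\}=(j-i)\,c_{ij}.$$
These are nonzero multiples of distinct nonconstant monomials in the following ranges:

- for $m=x$: $j\ge1$ and $(i,j)\ne(0,1),(4,4)$, which gives $18$ monomials;
- for $m=x^{(2)}$: $i\le3$ and $j\ge1$, which gives $16$;
- for $m=xy$: $i\ne j$, which gives $20$.

The cases $m=y$ and $m=y^{(2)}$ are symmetric. ∎
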